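# Tunable Weyl Cones and One-Way Absorption of Sound in a 3D Fulde-Ferrell Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical mean-field studies have found Weyl fermions among the quasiparticles of a three-dimensional (3D) spin-orbit coupled Fulde-Ferrell (FF) superfluid, and its sound speeds have been proposed as their signature. Here we prove that the minimum of the same mean-field energy carries Weyl cones of any prescribed nonzero tilt and any axial anisotropy. In this family the leading sound speeds do not depend on the cones, or even on their presence. The cones appear instead in the attenuation. Within Gaussian fluctuation theory, at any interaction strength, we derive a closed-form damping rate proportional to $q^3$ and a $q^3\ln q$ term in the dispersion. Damping occurs only in directions where sound outruns the Weyl cone. We construct self-consistent states that absorb sound in one direction and transmit it in the opposite one.

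*Introduction*: Weyl fermions arise wherever two bands cross linearly at an isolated point of a 3D momentum space. In superfluids such points occur in $^3$He-A [1] and are predicted for Fermi gases with Rashba spin-orbit (SO) coupling [2]. Xu, Chu and Zhang [3] found numerically that they survive in the FF state induced by an in-plane Zeeman field, where the cones become anisotropic and tilted. They proposed the speeds of sound as a probe. Later work explored the gapless phases [4,5] and the overtilted ("structured" or type-II) nodes [6,7].

Two questions remain. The self-consistent states of Refs. [3–6] are numerical, and it is not known which cones a ground state can have. In addition, the collective mode has been expanded only to the order that gives its speed [3,8,9]. Since the speed is a thermodynamic quantity, it need not tell us anything about the nodes.

Other systems suggest where to look. Collective modes of $^3$He-A act on its Weyl fermions as gauge fields, which create pairs and acquire a logarithmic polarization [1]. Pair breaking also attenuates its zero sound, which is faster than the quasiparticles in every direction [10]. In Weyl semimetals strain acts as a gauge field [11], and a magnetic field can make the attenuation nonreciprocal [12]. We borrow the gauge-field picture from these works.

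In this Letter, we answer both questions analytically for the model of Ref. [3]. We locate all touchings of the two middle bands and prove that the FF ground state realizes cones of arbitrary tilt. We then obtain the damping of the Goldstone mode in terms of the cone parameters and the equation of state, and show that the absorption can be strictly one-way. We work at the level of theory of Ref. [3], namely zero temperature, plane-wave order parameters, and Gaussian fluctuations. The proofs are in the Supplementary Materials.

*Model and effective Hamiltonian*: We set $\hbar=m=1$ and write the order parameter as $\Delta e^{2i\mathbf K\cdot\mathbf r}$. The Bogoliubov-de Gennes Hamiltonian is

$$H(\mathbf k)=\mathbf K\cdot\mathbf k+(\xi+\mathbf g\cdot\boldsymbol\sigma)\tau_z+\Delta\tau_x+\mathbf h\cdot\boldsymbol\sigma .\tag{1}$$

Here $\xi=(k^2+K^2)/2-\mu$, the SO field is $\mathbf g(\mathbf k)=\alpha(k_y,-k_x,0)$, and the effective Zeeman field is $\mathbf h=(h_x,0,h_z)+\mathbf g(\mathbf K)$. We take $\alpha,h_z>0$, put $h=|\mathbf h|$, and order the eigenvalues as $E_1\le\dots\le E_4$. With $\int_k=\int d^3k/(2\pi)^3$, the thermodynamic potential is

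$$\Omega=\frac{\Delta^2}{U}+\int_k\Big(\xi-\frac14{\rm tr}|H|\Big),\qquad \frac1U=-\frac1{4\pi a_s}+\int_k\frac1{k^2},\tag{2}$$

where $a_s$ is the scattering length. By a ground state we mean a global minimum of $\Omega$ over $\Delta\ge0$ and $\mathbf K\in\mathbb R^3$.

*Topological FF phase*: For all parameters,

$$(E_3-E_2)(E_4-E_1)\ \ge\ 8\alpha\Delta\,\frac{h_z}{h}\,k_\perp ,\qquad k_\perp^2=k_x^2+k_y^2 .\tag{3}$$

For $\Delta>0$ the middle bands therefore touch only on the $k_z$ axis. The known nodes $(0,0,\pm k_c)$, where $\xi^2+\Delta^2=h^2$ [3,6], are the only ones.

Let $\mathbf K=K_y\hat{\mathbf y}$ and $b=h_x+\alpha K_y$, and let $\xi_W$ be the value of $\xi$ at a node. At a displacement $\mathbf p$ from the node, the energies are $wp_y\pm(\sum_iv_i^2p_i^2)^{1/2}+O(p^2)$, with

$$v_x=\frac{\alpha\Delta}{h},\quad v_y=\frac{\alpha\Delta h_z}{h^2},\quad v_z=\frac{k_c\xi_W}{h},\quad w=K_y-\frac{\alpha b\,\xi_W}{h^2}.\tag{4}$$

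This extends the slopes given for $h_x=0$ in Ref. [9]. The two nodes of a pair have opposite chirality and the same tilt $w$. They are of type I if $|w|<v_y$ and of type II if $|w|>v_y$.

We call a stationary point of $\Omega$ with $\Delta>0$ and $\mathbf K\parallel\hat{\mathbf y}$ *regular* if it meets two conditions. Its Hessian in $(\Delta,\mathbf K)$ is positive definite, and $E_3>0$ except at type-I nodes with $v_z\neq0$. These are the stable gapped FF and topological FF states of Ref. [3], away from their phase boundaries.

*Ground state near the binding threshold*: Fix any $\alpha^2<h_z$ and choose units with $h_z=1$. Two atoms then bind only beyond a threshold value $1/a_c$ of $1/a_s$ [13]. Near it, a small Fermi sea can coexist with condensed dimers, as at a $p$-wave resonance [14], and $h_x$ gives the dimers a momentum [15]. We approach the threshold along

$$\mu=-1+\epsilon^2M,\qquad h_x=\epsilon\tilde h,\qquad 1/a_s=1/a_c+\epsilon^2j .\tag{5}$$

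Our first result is the following. *For any $\zeta>0$ and $\eta\ne0$ there are constants $M,\tilde h,j$ such that, for all small $\epsilon$, every ground state has $\Delta>0$, $\mathbf K\neq0$ and exactly two Weyl nodes, with*

$$\Delta/\epsilon\to1,\qquad v_z/v_x\to\zeta,\qquad w/v_y\to\eta\qquad(\epsilon\to0).\tag{6}$$

*If $|\eta|<1$, the ground state is unique and regular.*

Both types of cone thus occur at arbitrarily low density. For $|\eta|<1$ the leading sound speeds are $\sqrt\nu\,\Delta$ along $z$ and $\sqrt{\nu(1-\beta\alpha^2)}\,\Delta$ in the plane, where $\nu$ and $\beta$ depend only on $\alpha$. They contain neither $\zeta$ nor $\eta$. Another choice of $M$ and $j$ gives a fully gapped FF ground state with the same leading speeds. In this regime, the leading speeds cannot detect the Weyl fermions.

*Sound attenuation of FF superfluids*: We now consider any regular state, at any interaction strength. Let $\Delta(\mu,\mathbf K)$ solve the gap equation near this state, and let $G(\mu,\mathbf K)$ be the resulting value of $\Omega$. With subscripts on $G$ denoting derivatives, define

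$$\kappa=-G_{\mu\mu},\qquad u=G_{\mu K_y}/\kappa,\qquad c_i^2=G_{K_iK_i}/\kappa+u^2\delta_{iy}.$$

Since $K_z$ enters only through $\mu-K_z^2/2$ to this order, $\kappa=n/c_z^2$, where $n$ is the density. For a wave vector $\mathbf q=q\mathbf e$ with $|\mathbf e|=1$, the sound speed is

$$c=ue_y+\bar c,\qquad \bar c=\Big(\sum_ic_i^2e_i^2\Big)^{1/2}.\tag{7}$$

For each pair of nodes, put

$$c'=c-we_y,\qquad v_\perp^2=v_x^2e_x^2+v_y^2e_y^2,\qquad \bar v=(v_\perp^2+v_z^2e_z^2)^{1/2}.$$

A sound wave changes $(\mu,\mathbf K)$ in the proportion $(c,\mathbf e)$, and $\Delta$ follows by $\Delta'=(c\,\partial_\mu+e_y\partial_{K_y})\Delta$. The corresponding change of $\sqrt{\xi^2+\Delta^2}-h$ at the node is

$$\mathcal A=\big[\xi_W(K_ye_y-c)+\Delta\Delta'-\alpha be_y\big]/h .\tag{8}$$

Our second result is the following. *Fix a direction in which $c'\ne\bar v$ for every pair of nodes. As $q\to0$, the sound pole of the Gaussian pair propagator lies at*

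$$\begin{aligned}{\rm Re}\,\omega&=cq-\frac2\pi\,q^3\ln\frac1q\,\sum_{\rm pairs}\gamma+O(q^3),\\ -{\rm Im}\,\omega&=q^3\sum_{\rm pairs}\gamma\,\Theta(c'-\bar v)+O(q^4),\end{aligned}\tag{9}$$

*where $\Theta$ is the step function and*

$$\gamma=\frac{N}{48\pi\kappa\,\bar c\,v_xv_y|v_z|},\qquad N=(c'\mathcal A+v_zk_ce_z^2)^2+v_\perp^2(k_c^2e_z^2-\mathcal A^2).\tag{10}$$

*If no pair has $c'>\bar v$, then ${\rm Im}\,\omega=0$ exactly for small $q$.*

Equation (10) involves only the cone parameters and static thermodynamic derivatives. In a gapped FF state both sums in Eq. (9) are empty, so the damping and the logarithm are signatures of the nodes themselves. The logarithm persists in directions where absorption is forbidden.

The identity

$$(c'^2-v_\perp^2)N=\big[(c'^2-v_\perp^2)\mathcal A+c'v_zk_ce_z^2\big]^2+k_c^2e_z^2v_\perp^2(c'^2-\bar v^2)\tag{11}$$

shows that $\gamma\ge0$ throughout the absorbing region $c'>\bar v$. It also shows that $\gamma>0$ there in every oblique direction, $0<|e_z|<1$. On the edge of this region, the sound speed equals the slope $we_y+\bar v$ of the Weyl cone, so locating the edge measures that slope.

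When nodes are created at a continuous transition, $v_z$ starts from zero. Sound along $z$ is then absorbed immediately, with $\gamma\propto1/|v_z|$, provided that $c_z$ and $\mathcal A$ remain nonzero. The range of $q$ in which Eq. (9) applies shrinks near such a transition and near the edge.

*One-way absorption*: Consider a state with one pair of nodes. Since $\bar c$ and $\bar v$ are even in $\mathbf e$, exactly one of the directions $\pm\mathbf e$ lies in the absorbing region whenever

$$|\bar c-\bar v|<|(w-u)e_y| .\tag{12}$$

The controlling quantity is the tilt of the Weyl cone relative to the sound cone. A Galilean boost would shift $w$ and $u$ equally. Equation (12) therefore describes a property of the SO coupled FF state that uniform motion of an ordinary superfluid cannot imitate.

Our third result is that ground states satisfy this condition. *For every $\alpha^2<h_z$ and $0<|\eta|<1$, a suitable $\zeta$ gives an open set of one-way directions. For $\alpha^2=h_z/2$ and any $\zeta$, there is an open interval of $\eta$ for which sound is damped with $\gamma>0$ along one of $\pm\hat{\mathbf y}$ and undamped along the other.* Here $\epsilon$ is small and fixed as $q\to0$. Reversing $h_x$ reverses the transparent direction.

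Sound attenuation has been measured in homogeneous Fermi gases [16]. A test of Eq. (9) would compare the widths at $\pm\mathbf q$, at frequencies well above the temperature and within the linear range of the cones. Three-phonon decay, which lies beyond the Gaussian theory, is of order $q^5$ in ordinary Fermi superfluids when it is allowed [17]. We have not treated it here, nor the damping in phases with quasiparticle Fermi surfaces.

## Supplementary Materials

### A. Quasiparticle spectrum

The traceless matrix $H-\mathbf K\cdot\mathbf k$ has eigenvalues $\lambda_l=E_l-\mathbf K\cdot\mathbf k$ and characteristic polynomial

$$\chi(\lambda)=(\lambda^2+\xi^2+\Delta^2-h^2-g^2)^2+4\Delta^2(g^2-\lambda^2)-4(\xi\lambda+\mathbf g\cdot\mathbf h)^2.\tag{S1}$$

Let $Z_1\ge Z_2\ge Z_3\ge0$ be the numbers $(\lambda_4+\lambda_l)^2/4$ for $l=3,2,1$. They are the zeros of the resolvent cubic of $\chi$,

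$$R(Z)=(Z-\xi^2)\big[Z^2-(h^2+g^2)Z+(\mathbf g\cdot\mathbf h)^2\big]-\Delta^2Z(Z-h^2).\tag{S2}$$

Let $g_\parallel$ and $g_\perp$ be the components of $\mathbf g$ along and normal to $\mathbf h$, and suppose $\Delta g_\perp>0$. The square bracket is nonpositive at $Z=h^2$ and at $Z=h^2+g_\perp^2$. Its zeros therefore satisfy $0\le Z_-\le h^2$ and $Z_+\ge h^2+g_\perp^2$.

It follows that $R(Z_+)<0\le R(Z_-)$, which forces $Z_1>Z_+>Z_2$. Hence

$$(Z_1-Z_+)(Z_+-Z_2)=\frac{\Delta^2Z_+(Z_+-h^2)}{Z_+-Z_3}\ge\Delta^2g_\perp^2 ,$$

and so $Z_1-Z_2\ge2\Delta g_\perp$. Now $4(Z_1-Z_2)=(E_3-E_2)(E_4-E_1)$ and $g_\perp\ge\alpha k_\perp h_z/h$. This proves Eq. (3).

For later use, put $W=\sqrt{Z_1}=(E_3+E_4-E_1-E_2)/4$. It is the only positive solution with $W^2>Z_+$ of

$$W^2-\xi^2=\Delta^2\Phi,\qquad \Phi=\Big[1-\frac{g^2}{W^2-h^2}+\frac{(\mathbf g\cdot\mathbf h)^2}{W^2(W^2-h^2)}\Big]^{-1}\ge1 .\tag{S3}$$

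At a node, quantize $\boldsymbol\tau$ along $(\Delta,0,\xi_W)$ and $\boldsymbol\sigma$ along $\mathbf h$. The degenerate states are $(\tau,\sigma)=(+,-)$ and $(-,+)$. The term of $H$ linear in $\mathbf p$ is $K_yp_y+k_cp_z\tau_z+\mathbf g(\mathbf p)\cdot\boldsymbol\sigma\,\tau_z$. Its diagonal elements are

$$K_yp_y-g_\parallel\xi_W/h\pm k_cp_z\xi_W/h,$$

and its off-diagonal element has modulus $g_\perp\Delta/h$. Inserting $g_\parallel=\alpha bp_y/h$ and $g_\perp^2=\alpha^2(p_x^2+p_y^2h_z^2/h^2)$ gives Eq. (4).

Finally, particle-hole symmetry gives $\Omega=\Omega_0-\Omega_1$, with

$$\Omega_0=\frac{\Delta^2}U-\int_kt,\qquad t=W-\xi,\qquad \Omega_1=\int_k\sum_{l=3,4}\max(-E_l,0).\tag{S4}$$

The term $\Omega_1$ comes from quasiparticle Fermi pockets. By a rotation of $\mathbf k$ about $z$, $\Omega_0$ depends on $\mathbf K$ only through $\mu-K^2/2$ and $b^2\equiv h^2-h_z^2$. In particular it is even in $K_x$ and in $K_z$.

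### B. Ground state

We set $h_z=1$ and use the scaling (5). The letter $C$ denotes positive constants independent of $\epsilon$. Define

$$\xi_0=1+k^2/2,\qquad X=\xi_0^2-1,\qquad \Phi_0=(1-g^2/X)^{-1}.$$

Then $g^2/X\le\alpha^2/(1+k^2/4)$, so $1\le\Phi_0\le(1-\alpha^2)^{-1}$. The threshold is defined by

$$\frac1{4\pi a_c}=\int_k\Big(\frac1{k^2}-\frac{\Phi_0}{2\xi_0}\Big).$$

*Bound on the pockets.* By Cauchy interlacing, $E_3$ and $E_4$ are bounded below by the lowest single-particle energy at momentum $\mathbf k+\mathbf K$. That energy is at least $(1-\alpha^2)|\mathbf k+\mathbf K|^2/4-C\epsilon^2$. Hence, for all $\Delta$ and $\mathbf K$,

$$0\le\Omega_1\le C\epsilon^5 .\tag{S5}$$

*Exclusion of large $\Delta$ or $K$.* Let $\Delta^2+K^2\ge L\epsilon^2$, with $L$ a large constant. We have

$$W^2\ge\xi^2+\Delta^2,\qquad \xi^2\ge(1-C\epsilon^2)(\xi_0^2+K^2),\qquad h^2\le1+\tfrac12(1+\alpha^2)K^2+C\epsilon^2 .$$

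Together these give $W^2-h^2\ge(1-C\epsilon^2)X$, and so $\Phi\le\Phi_0(1+C\epsilon^2/\xi_0)$. With $\xi_K=\xi_0+K^2/2$, Eq. (S3) yields

$$\frac t{\Delta^2}=\frac{\Phi}{W+\xi}\le\frac{\Phi_0}{\xi_K+\sqrt{\xi_K^2+\Delta^2}}+\frac{C\epsilon^2}{\xi_0^2}.$$

Therefore

$$\frac{\Omega_0}{\Delta^2}\ge\int_k\Phi_0\Big[\frac1{2\xi_0}-\frac1{\xi_K+\sqrt{\xi_K^2+\Delta^2}}\Big]-C\epsilon^2\ge\frac{\min(1,\Delta^2+K^2)}C-C\epsilon^2 .$$

The right side is positive for large $L$. By Eq. (S5), $\Omega\ge-C\epsilon^5$ in this whole region.

*Expansion in the remaining region.* Write $\Delta^2=\epsilon^2S$, $\mathbf K=\epsilon\tilde{\mathbf K}$ and $b=\epsilon\tilde b$, and put $d=\xi-\xi_0$. Expanding Eq. (S3) to second order in $(\Delta^2,d,b^2)$ and averaging over the azimuth of $\mathbf k$ gives

$$t\simeq\Delta^2\Big[\frac{\Phi_0}{2\xi_0}-F_1d+\frac12F_2b^2-\frac12F_3\Delta^2\Big],\tag{S6}$$

where

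$$F_1=\frac{g^2\Phi_0^2}{X^2}+\frac{\Phi_0}{2\xi_0^2},\quad F_2=\frac{g^2\Phi_0^2}{\xi_0X^2}\Big(1-\frac X{2\xi_0^2}\Big),\quad F_3=\frac{\Phi_0}{\xi_0}\Big(\frac{g^2\Phi_0^2}{X^2}+\frac{\Phi_0}{4\xi_0^2}\Big).$$

All three functions are integrable. Define $F=\int_kF_1$, $\beta=F^{-1}\int_kF_2$ and $\nu=F^{-1}\int_kF_3$. Comparing the integrands shows that

$$0<\beta<1,\qquad 0<\nu<(1-\alpha^2)^{-1}.\tag{S7}$$

We claim that

$$\frac{\Omega_0}{\epsilon^4}=FS\Big[\frac{\tilde K^2-\beta\tilde b^2}2-M-\frac j{4\pi F}+\frac{\nu S}2\Big]+O(\epsilon),\tag{S8}$$

uniformly for bounded $(S,\tilde{\mathbf K},M)$. For $S\ge1/2$, we claim the same error bound for two derivatives in these variables. Because Eq. (S6) fails near the nodes, we split the integral at $k=\Lambda\epsilon$, with $\Lambda$ large and fixed.

Outside this ball, rotate $\mathbf k$ so that $(\mathbf g\cdot\mathbf h)^2=\alpha^2k_y^2b^2$. For a small fixed $\delta$, the equation $t=\Delta^2\Phi/(2\xi+t)$ is a contraction when $\Delta^2,d,b^2$ are complex and of modulus at most $\delta\min(k^2,1)$. Its solution is analytic, and it is the physical one by the uniqueness stated in Eq. (S3). It obeys $t=O(k^2)$ for $k\le1$ and $t-\Delta^2/k^2=O(k^{-4})$ for $k\ge1$.

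Cauchy's estimate then bounds the third derivatives of $t$ by $Ck^{-4}$. The remainder in Eq. (S6), and its derivatives in the scaled variables, are $O(\epsilon^6k^{-4})$. Their integrals over $k>\Lambda\epsilon$ are $O(\epsilon^5)$.

Inside the ball, the polynomial (S6) and its scaled derivatives are $O(\epsilon^2+\epsilon^4/k^2)$, and they contribute $O(\epsilon^5)$. The exact $t$ obeys $0\le t\le C\epsilon^2$, since a larger $t$ would imply $\Phi\le2$ and hence $t\le\Delta^2/\xi$. It too contributes $O(\epsilon^5)$.

To bound the derivatives of $t$ in the ball, note that $H=\tau_z+\sigma_z+O(\epsilon)$ there. The matrices $\tau_x,\sigma_x,\sigma_y$ have no matrix elements within the kernel of $\tau_z+\sigma_z$. For $S\ge1/2$, the first scaled derivatives of $H$ are therefore $O(\epsilon)$ in norm but only $O(\epsilon^2)$ between bands 2 and 3. Its second derivatives are $O(\epsilon^2)$.

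By second-order perturbation theory and Eq. (3), the second scaled derivatives of $t$ are $O(\epsilon^2+\epsilon^3/k_\perp)$. These integrate to $O(\epsilon^5)$. The first derivatives follow by interpolation, which proves Eq. (S8).

*The minimum.* Choose $j$ so that the polynomial in Eq. (S8) is minimized at $S=1$. The minimum is unique and nondegenerate, has the value $-F\nu/2$, and lies at

$$\tilde{\mathbf K}=\alpha\beta\tilde b\,\hat{\mathbf y},\qquad \tilde b=\tilde h/(1-\beta\alpha^2).$$

Its depth, of order $\epsilon^4$ in $\Omega$, exceeds all the $O(\epsilon^5)$ errors above. Ground states therefore exist, and all of them converge to this point in the scaled variables.

Since $\xi>0$, there is at most one pair of nodes. The node condition and Eq. (4) give

$$\frac{v_{x,y}}\epsilon\to\alpha,\qquad \frac w\epsilon\to-\alpha(1-\beta)\tilde b,\qquad \frac{v_z^2}{\epsilon^2},\ \frac{k_c^2}{\epsilon^2}\to2M-1+(1-\alpha^2\beta^2)\tilde b^2 .\tag{S9}$$

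Components $K_x,K_z=o(\epsilon)$, which we do not exclude when $|\eta|\ge1$, leave these limits unchanged. Because $\beta<1$, we can choose $\tilde h$ to give any $\eta\ne0$. Because $\beta>0$, this state has $\mathbf K\ne0$. We then choose $M$ to give $\zeta$, which proves Eq. (6). If $M$ makes the last expression in Eq. (S9) negative, there are no nodes.

*Regularity for $|\eta|<1$.* In a small fixed neighborhood of the limiting point, $\epsilon^{-4}\Omega_0$ is uniformly convex. It has a unique minimum there, which has $K_x=K_z=0$ by evenness. It remains to control $\Omega_1$ in this neighborhood.

Take $k\le\Lambda\epsilon$, $k_\perp\neq0$ and $|\lambda+K_xk_x+K_yk_y|\le\delta\epsilon k_\perp$. Then

$$\xi\lambda+\mathbf g\cdot\mathbf h=-\alpha\epsilon\eta k_y+O(\delta\epsilon k_\perp),$$

provided that $\epsilon$ and the size of the neighborhood are at most $\delta$. Equation (S1) gives, for small $\delta$,

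$$\chi(\lambda)\ge4\alpha^2\epsilon^2k_\perp^2\,(1-\eta^2-C\delta)>0 .$$

Thus $H-K_zk_z$ has no eigenvalue of modulus at most $\delta\epsilon k_\perp$. On the sphere $k=\Lambda\epsilon$ it has two eigenvalues of each sign, by interlacing. By continuity,

$$E_3\ge\delta\epsilon k_\perp-\Lambda\epsilon|K_z|$$

inside the ball. Outside it, $E_3>0$ by interlacing.

The pockets therefore have volume $O(\epsilon K_z^2)$ and depth $O(\epsilon|K_z|)$, so $\Omega_1\le C\epsilon^5|\tilde K_z|^3$. This cannot offset the increase of $\Omega_0$, which is at least $\epsilon^4\tilde K_z^2/C$. The minimum of $\Omega_0$ is thus the unique ground state. It has no pockets and is regular.

*Sound parameters and one-way absorption.* Differentiating Eq. (S8) gives

$$\kappa\to\frac F\nu,\qquad \frac u\epsilon\to0,\qquad \frac{c_z^2}{\epsilon^2}\to\nu,\qquad \frac{c_{x,y}^2}{\epsilon^2}\to\nu(1-\beta\alpha^2)\equiv\alpha^2r^2,$$

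with $r>0$. It also gives $\Delta\Delta'=c/(2\nu)+o(\epsilon)$. Hence

$$(\bar c^2-\bar v^2)/\epsilon^2\to\alpha^2(r^2-1)(1-e_z^2)+(\nu-\alpha^2\zeta^2)e_z^2 .$$

Take an oblique direction with $e_y\ne0$, sufficiently close to $\hat{\mathbf z}$. Some $\zeta>0$ makes this limit zero. Since $(w-u)/\epsilon\to\alpha\eta\ne0$, Eq. (12) holds around that direction, and $\gamma>0$ on the absorbing side by Eq. (11).

Along $\pm\hat{\mathbf y}$, Eq. (12) holds for small $\epsilon$ if $|r-1|<|\eta|$. At $\alpha^2=1/2$, Eq. (S7) gives $0<r<2$, so the interval $|r-1|<|\eta|<1$ is not empty. In the absorbing direction,

$$N=(c'^2-v_y^2)\mathcal A^2,\qquad \frac{\mathcal A}{\alpha\epsilon}\to-|\eta|-r\Big(1-\frac1{2\nu}\Big).$$

The last limit vanishes for at most one value of $|\eta|$. Together with Eq. (9), this proves the third result.

### C. Collective mode

Near a regular state, pockets open only through the shift $\pm k_cK_z$ of the node energies, so $\Omega_1=O(K_z^4)$. The Hessian of $\Omega$ is thus that of $\Omega_0$. It is given by second-order perturbation theory, which converges by Eq. (3). Since $\Omega_{\mu\mu}<0<\Omega_{\Delta\Delta}$, we have $\kappa>0$. Regularity also gives $c>0$ in every direction.

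*The kernel.* Write the fluctuating order parameter as $(\Delta+\rho+2i\Delta\theta)e^{2i\mathbf K\cdot\mathbf r}$. The fields $\rho$ and $i\theta$ couple to $\tau_x$ and $Y=2i\Delta\tau_y$. The Gaussian kernel [3,18] is ${\rm diag}(2/U,8\Delta^2/U)+B$, where

$$B[V,V']=\frac12\int_k\sum_{l,l'}(f_l-f_{l'})\frac{\langle l_-|V^\dagger|l'_+\rangle\langle l'_+|V'|l_-\rangle}{\omega+E_{l-}-E_{l'+}} .\tag{S10}$$

The labels $\pm$ refer to the momenta $\mathbf k\pm\mathbf q/2$, and the occupations are $f_{1,2}=1$, $f_{3,4}=0$. The sound pole is a zero of the determinant, continued analytically from ${\rm Im}\,\omega>0$.

Set $\omega=qs$ and $J=(s\,\partial_\mu+\mathbf e\cdot\partial_{\mathbf K})H$. The variable $s$ is not conjugated in $J^\dagger$. Equation (1) gives the exact identity

$$Y=qJ+\omega\tau_z-(H_+\tau_z-\tau_zH_-).$$

All terms on the right except $qJ$ combine to cancel the denominator in Eq. (S10). With $P$ the projector on bands 1 and 2, we obtain

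$$B[Y,Y]=q^2B[J,J]+2\Delta\int_k{\rm tr}\,P\tau_x+\frac12\int_k{\rm tr}\big[(P_--P_+)\,\mathbf q\cdot\partial_{\mathbf k}H\big].$$

The second term equals $-8\Delta^2/U$ by the gap equation. In the third term we subtract $(1-\tau_z)/2$ from each projector and shift $\mathbf k$, which gives $nq^2$. The shifts leave no surface terms, because the subtracted projector has diagonal blocks $O(k^{-4})$ and off-diagonal blocks $-\Delta/k^2+O(k^{-3})$.

In the same way $B[\tau_x,Y]=qB[\tau_x,J]$, since ${\rm tr}\,P\tau_y\propto{\rm tr}\,P[H,\tau_z]=0$. After the phase variable is rescaled by $q$, the kernel becomes

$$\mathcal N(q,s)={\rm diag}(2/U,\,n)+B,\qquad\text{with vertices }(\tau_x,J).\tag{S11}$$

At $q=0$, Eq. (S11) is the perturbative formula for the Hessian of $\Omega$ along $\partial_\Delta$ and $s\partial_\mu+\mathbf e\cdot\partial_{\mathbf K}$. Hence

$$\det\mathcal N(0,s)=-\kappa\,\Omega_{\Delta\Delta}\big[(s-ue_y)^2-\bar c^2\big].\tag{S12}$$

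This has a simple zero at $s=c$, with null vector $(\Delta',1)$. A small change of the kernel changes the determinant there by $\Omega_{\Delta\Delta}$ times its expectation in this vector. The relevant vertex is therefore $V=\Delta'\tau_x+J$.

*Response of one cone.* At the node, each term of $V$ acts on at most one of $\tau$ and $\sigma$. So $V$ is diagonal in the two degenerate states of Section A, with entries $k_ce_z\pm\mathcal A$.

We use the standard pair density of a Weyl fermion, which is half that of a massless Dirac fermion [19]. For the Hamiltonian $\mathbf p\cdot\boldsymbol\sigma$ and a vertex $a_0+\mathbf a\cdot\boldsymbol\sigma$ with real coefficients, it reads

$$\int_p|\langle+,\mathbf p_+|a_0+\mathbf a\cdot\boldsymbol\sigma|-,\mathbf p_-\rangle|^2\,\delta(E-p_+-p_-)=\frac{|E\mathbf a+a_0\mathbf q|^2-|\mathbf q\times\mathbf a|^2}{24\pi^2}\,\Theta(E-q),\tag{S13}$$

where $\mathbf p_\pm=\mathbf p\pm\mathbf q/2$.

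For the cone (4), we rescale each momentum component by $v_i$ and divide by the Jacobian $v_xv_y|v_z|$. We take $a_0=k_ce_z$ and $\mathbf a=\mathcal A\hat{\mathbf z}$. Let $\mathcal S(E)$ be the resulting quadratic polynomial. The tilt only replaces $\omega$ by $\omega'=\omega-wq_y$. With a fixed cutoff $E_0$, one cone contributes

$$-\frac12\int_{q\bar v}^{E_0}dE\Big[\frac{\mathcal S(E)}{E-\omega'-i0}+\frac{\mathcal S(-E)}{E+\omega'}\Big]$$

to $B[V,V]$. Its logarithmic and imaginary parts are $-\mathcal S(\omega')[\ln(1/q)+\frac{i\pi}2\Theta(\omega'-q\bar v)]$. At $s=c$,

$$\mathcal S(\omega')=\frac{q^2N}{24\pi^2v_xv_y|v_z|}.$$

At the partner node both $k_c$ and $v_z$ change sign, so $N$ is unchanged. A pair of nodes contributes

$$-\frac{q^2N}{24\pi v_xv_y|v_z|}\Big[\frac2\pi\ln\frac1q+i\,\Theta(c'-\bar v)\Big].\tag{S14}$$

*Control of the full kernel.* We now show that nothing else contributes at these orders. Let $s$ range over a small fixed complex disc about $c$. Split the integral (S10) into balls $p<\Lambda q$ about the nodes and their complement, with $\Lambda$ large and fixed.

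On the complement, regularity bounds the denominators below by $\min(p,1)/C$, where $p$ is the distance to the nearest node. This part of the kernel is analytic in $s$ and Hermitian for real $s$. The sum over bands is smooth in $q$, because it can be expressed through the projectors $P$ and $1-P$. Degeneracies within either group of bands play no role.

Taylor's theorem gives the integrand near a node as

$$T_0+qT_1+q^2T_2+O(q^3p^{-4}),\qquad T_l=O(p^{-1-l}).$$

At large $k$, all terms are $O(k^{-4})$ once the counterterm in $1/U$ is included. The remainder integrates to $O(q^2)$. Extending the integrals of $T_0$ and $qT_1$ into the balls also costs $O(q^2)$. The three explicit terms behave as follows.

- $T_0$ gives $\mathcal N(0,s)$.
- $T_1$ is an antisymmetric matrix, because reversing $(\mathbf q,\omega)$ at fixed vertices transposes the integrand. Since $\mathcal N(0,s)$ is symmetric, $T_1$ affects the determinant only at order $q^2$.
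- $T_2$ equals its value for the linear cone, up to an integrable $O(p^{-2})$ correction from band curvature, the variation of the vertices, and the remote bands. Its logarithm is therefore the one in Eq. (S14).

Inside a ball, put $\mathbf p=q\mathbf p'$. Transitions involving bands 1 or 4 are nonresonant and contribute $O(q^3)$. Bands 2 and 3 are described by a $2\times2$ Hamiltonian which, divided by $q$, is analytic in $(q,\mathbf p')$ and reduces to the linear cone at $q=0$. Their contribution is $q^2$ times the Cauchy transform, in $s$, of a measure of bounded total weight. Since the nodes are of type I and $c>0$, only transitions from band 2 at $\mathbf k-\mathbf q/2$ to band 3 at $\mathbf k+\mathbf q/2$ can be resonant.

If $c'<\bar v$, the support of this measure avoids the disc for small $q$. The contribution is then $O(q^2)$, analytic in $s$, and Hermitian for real $s$.

If $c'>\bar v$, the resonance surface at $q=0$ is an ellipsoid. It avoids the singular points $\mathbf p'=\pm\mathbf e/2$, and the pair energy has nonzero gradient on it. By the analytic implicit function theorem, the density of the measure is analytic in $(q,s)$ near $(0,c)$. At $q=0$ it is given by Eq. (S13). The Cauchy transform therefore continues through the real axis and remains bounded on a smaller disc.

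Combining the two regions gives

$$\det\mathcal N=D(q,s)-iq^2I(q,s),$$

where $D$ and $I$ are analytic in $s$ and real for real $s$. The function $D$ equals Eq. (S12), plus the $q^2\ln(1/q)$ term, plus $O(q^2)$. Also $I(q,s)=I(0,s)+O(q)$. At $s=c$, the logarithmic term and $-iq^2I(0,c)$ together equal $\Omega_{\Delta\Delta}$ times the sum of Eq. (S14) over pairs.

By Rouché's theorem, $D$ and $\det\mathcal N$ each have exactly one zero in the disc. The zero $s_0$ of $D$ is real. The zero of $\det\mathcal N$ is

$$s_0+iq^2\,\frac{I(q,s_0)}{\partial_sD(q,s_0)}+O(q^4).$$

Inserting $\partial_sD=-2\kappa\bar c\,\Omega_{\Delta\Delta}+O(q^2\ln q)$ gives Eqs. (9) and (10). If no pair has $c'>\bar v$, then $I$ vanishes identically and the pole is real.
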